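\documentclass[letter,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\allowdisplaybreaks[3]
\newcommand{\Order}{\mathrm{O}}
\newcommand{\tOrder}{\widetilde{\mathrm{O}}}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\Vec}[1]{\boldsymbol{#1}}
\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle \Vec{#1},\Vec{#2}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\title{A Linear-Time FPTAS for the Volume of a Knapsack Dual Polytope\\
---The Cost of Accuracy is Below $\epsilon^{-1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

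\begin{document}
\maketitle

\begin{abstract}
Few polytopes with {\#}P-hard volume are known to admit an efficient
{\em deterministic} approximation. One of them is the knapsack dual polytope,
the convex hull of the $n$-dimensional cross-polytope and one more point,
for which Ando and Kijima (2016) gave an FPTAS with running time
$\Order(n^{10}\epsilon^{-6})$. The current best FPTAS for counting knapsack
solutions yields $\tOrder(n^{2.4}\epsilon^{-1.4})$.
This paper gives a deterministic algorithm with running time
$\Order(n+\epsilon^{-1/2+c})$, where $c>0$ is an absolute constant.
The term $n$ is optimal, and some positive power of $1/\epsilon$ is necessary
under the Exponential Time Hypothesis.
To pass below $\epsilon^{-1/2}$, we show that a random subset sum modulo $p$
either admits a fast meet-in-the-middle computation, or has few significant
Fourier coefficients, which can be listed in time sublinear in $p$.
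\end{abstract}

\section{Introduction}
\subsection{Deterministic approximation of a high dimensional volume}
For a convex body given by a membership oracle, randomness is indispensable in
volume computation: a random walk approximates the volume to any accuracy in
polynomial time~\cite{DFK}, whereas a deterministic polynomial-time algorithm
errs by an exponential factor~\cite{BF}.
Deterministic fully polynomial-time approximation schemes (FPTASs) have therefore
been sought for explicit bodies. They are known for a hypercube cut by a
half-space~\cite{LS,AKknap}, and for more general truncated hypercubes~\cite{Gunluk}.

These schemes are related to those for counting knapsack solutions ({\#}Knapsack).
There, the deterministic running time has gone from
$\tOrder(n^3\epsilon^{-1})$~\cite{GKMSVV} to
$\tOrder(n^{2.5}\epsilon^{-1.5})$~\cite{GMW}, and recently to
$\tOrder(n^{2.4}\epsilon^{-1.4})$ by Jin, Park and Saha~\cite{JPS},
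where $\tOrder$ hides polylogarithmic factors.
Time almost linear in $n$ has been reached with randomization~\cite{CMMZ}.

\subsection{Volume of the knapsack dual polytope}
A ${\cal V}$-polytope is given as the convex hull of a list of points,
and it may have exponentially many facets.
For $\Vec{a}\in\Integer_{\ge0}^n$, the {\em knapsack dual polytope} is
\[
 P_{\Vec{a}}\defeq\conv\{\pm\Vec{e}_1,\ldots,\pm\Vec{e}_n,\Vec{a}\}.
\]
Khachiyan~\cite{Kh} proved that its volume is {\#}P-hard to compute.
Ando and Kijima~\cite{AK} gave an FPTAS running in $\Order(n^{10}\epsilon^{-6})$ time,
by way of the intersection of two cross-polytopes.

We know of no later algorithm designed for $P_{\Vec{a}}$, but a better bound is
implicit in the literature. By Lemma~\ref{lem:facets} below,
$n!\Vol(P_{\Vec{a}})-2^n$ counts the pairs
$(\Vec{\sigma},j)\in\{-1,1\}^n\times\Integer_{\ge0}$ with $\ip{\sigma}{a}-j\ge2$.
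Writing $j$ in binary gives an instance of {\#}Knapsack.
Thus \cite{GKMSVV} and \cite{JPS} give $\tOrder(n^3\epsilon^{-1})$ and
$\tOrder(n^{2.4}\epsilon^{-1.4})$, respectively.

\subsection{Contribution}
Our main result is the following.
\begin{theorem}\label{th:main}
There are an absolute constant $c>0$ and a {\em deterministic} algorithm which,
given $\Vec{a}\in\Integer_{\ge0}^n$ and $\epsilon\in(0,1)$, computes
$\Vol(P_{\Vec{a}})$ with relative error at most $\epsilon$ in
$\Order(n+\epsilon^{-1/2+c})$ time.
\end{theorem}
In particular, relative error $n^{-2}$ is achieved in linear time.
The constant $c$ given by our proof is extremely small.
Its role is to show that the exponent $1/2$, at which two natural methods meet,
is not the true one. We do not determine the true exponent;
Section~\ref{sec:hard} shows that it is positive under the
Exponential Time Hypothesis (ETH).

\paragraph{Technique/organization}
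The volume is determined by $\E|S|$ for a shifted random subset sum $S$
(Section~\ref{sec:mean}). This in turn reduces to estimating, for various widths
$h$, the probability that $S$ falls in a smooth window of width $h$, with
additive error $\epsilon/h$ (Section~\ref{sec:window}).
After linear-time preprocessing, we can evaluate the characteristic function of $S$
on a long arithmetic progression at polylogarithmic cost per point
(Section~\ref{sec:char}). A window then costs about $1/h$ by Fourier inversion,
or about $h/\epsilon$ by wrapping the line around a well chosen circle
(Section~\ref{sec:algo}). Both costs equal $\epsilon^{-1/2}$ at $h=\sqrt{\epsilon}$.

Section~\ref{sec:core} supplies the tool for this critical width: an algorithm
which estimates the probability of a subset sum modulo $p$ with error
$p^{-1.01}$, in time sublinear in $p$. The reason it exists is roughly as follows.
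Each ``independent'' item multiplies the cost of meet-in-the-middle~\cite{HS}
by $\sqrt2$, but divides a typical Fourier coefficient by $2$.
So most coefficients become negligible before meet-in-the-middle costs $p$.
To make this work for arbitrary items, we use the sampling argument of Croot and
Sisask~\cite{CS} and an entropy inequality in the line of~\cite{NPSW,JSS,Li}.

\section{Preliminary}
Let $[n]=\{1,\ldots,n\}$, $\ee(y)=\exp(2\pi\ii y)$ and $g(y)=\exp(-\pi y^2)$.
Throughout, $\Vec{Y}$ is uniform on $\{0,1\}^n$ and $\Vec{\sigma}=2\Vec{Y}-\Vec{1}$.
``Within $\delta$'' means with additive error at most $\delta$.
We use Hoeffding's inequality
$\Pr[\,|\ip{x}{Y}-\E\ip{x}{Y}|>s\|\Vec{x}\|_2\,]\le2e^{-2s^2}$,
and the Poisson summation formula
\begin{equation}\label{eq:poisson}
 \sum_{j\in q\Integer}g(y-j)=\frac1q\sum_{k\in\Integer}g(k/q)\,\ee(ky/q)
 \qquad(q=1,2,\ldots).
\end{equation}
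Both sides are at most $2$; in particular $q^{-1}\sum_k g(k/q)\le2$.

Time is measured on a RAM with unit-cost arithmetic on words of
$\Order(\log((n+\|\Vec{a}\|_1)/\epsilon))$ bits, and the output is a floating point
number. The steps that account for the $\Order(n)$ term use only arithmetic on numbers of
$\Order(1)$ words. The other numerical steps are carried out with
polylogarithmically many bits, at polylogarithmic cost per operation.
Their rounding errors are far below the errors we display, and our comparisons with
thresholds leave slack for them, so we do not track them.

\section{Faster FPTAS for Knapsack Dual Polytope}\label{sec:fptas}
This section proves Theorem~\ref{th:main}, using Theorem~\ref{th:core}
of Section~\ref{sec:core} as a subroutine.

\subsection{Reduction to a mean deviation}\label{sec:mean}
\begin{lemma}\label{lem:facets}
\[
 \Vol(P_{\Vec{a}})=\frac{2^n}{n!}\,\E\max\{1,\ip{\sigma}{a}\}
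 =\frac{2^n}{n!}\cdot\frac{1+\E|\ip{\sigma}{a}-1|}{2}.
\]
\end{lemma}
\begin{proof}
$P_{\Vec{a}}$ is the union, with disjoint interiors, of the cross-polytope and the
pyramids with apex $\Vec{a}$ over the facets visible from $\Vec{a}$.
Over the facet $\ip{\sigma}{x}=1$, the pyramid with apex $\Vec{0}$ has volume $1/n!$.
This facet is visible when $\ip{\sigma}{a}>1$, and then the pyramid with apex $\Vec{a}$
is $\ip{\sigma}{a}-1$ times as high. This gives the first equality.
The second follows from $\max\{1,s\}=(1+s+|s-1|)/2$.
\end{proof}

Assume $\Vec{a}\ne\Vec{0}$, and let $R$ be the power of two with
$\|\Vec{a}\|_2\le R<2\|\Vec{a}\|_2$. Define
\[
 \Vec{x}\defeq\frac{\Vec{a}}{R},\qquad
 t\defeq\frac{\|\Vec{a}\|_1+1}{2R},\qquad
 S\defeq\ip{x}{Y}-t=\frac{\ip{\sigma}{a}-1}{2R}.
\]
Then $\|\Vec{x}\|_2\le1$, $|\E S|\le1/2$, and
\begin{equation}\label{eq:vol}
 \Vol(P_{\Vec{a}})=\frac{2^n}{n!}\left(\frac12+R\,\E|S|\right).
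\end{equation}
By symmetry, $\E|\ip{\sigma}{a}-1|\ge\E|\ip{\sigma}{a}|$. By H\"older's inequality and
$\E\ip{\sigma}{a}^4\le3\|\Vec{a}\|_2^4$, the latter is at least $\|\Vec{a}\|_2/\sqrt3$.
Hence $\E|S|>1/7$, and it suffices to compute $\E|S|$ within $\epsilon/8$.\footnote{
With $t=\|\Vec{a}\|_1/(2R)$, the same algorithm approximates the Khintchine constant
$\E|\ip{\sigma}{a}|$, which is also {\#}P-hard~\cite{GNR}, in the same time.}

We may assume that $\epsilon$ is below any given constant, that $\epsilon\le1/n$, and
that $\epsilon^{-1/100}$ is an integer. Decreasing $\epsilon$ to achieve this changes
$n+\epsilon^{-1/2+c}$ by at most a constant factor. Let
\[
 \ell\defeq\ln(1/\epsilon),\qquad B\defeq\epsilon^{-1/100},\qquad T\defeq\epsilon^{-1/2}.
\]
In the rest of Section~\ref{sec:fptas}, $\tOrder$ hides powers of $\ell$, and a quantity
is {\em negligible} if it is $\exp(-\Omega(\ell^2))$.
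For instance, $\Pr[|S|>\ell]$ is negligible.

\subsection{Reduction to Gaussian windows}\label{sec:window}
Let $F(h)\defeq\E\,g(S/h)$ and
${\cal H}\defeq\{e^{j/\ell}\mid j\in\Integer,\ |j|\le\ell^2\}\subseteq[\epsilon,1/\epsilon]$.
\begin{lemma}\label{lem:windows}
\[
 \E|S|=\frac{1}{\pi\ell}\sum_{h\in{\cal H}}h\,(1-F(h))+\Order(\epsilon).
\]
\end{lemma}
\begin{proof}
We use the following form of the trapezoidal rule~\cite[Theorem~5.1]{TW}.
Suppose $f$ is analytic in $|\mathrm{Im}\,z|<\beta$, tends to $0$ uniformly there as
$|z|\to\infty$, and $\int|f|\le M$ on each horizontal line in this strip. Then
$|\ell^{-1}\sum_{j\in\Integer}f(j/\ell)-\int_{\mathbb{R}}f|\le2M/(e^{2\pi\beta\ell}-1)$.

For real $y$, take $f(z)=e^z(1-g(ye^{-z}))$ and $\beta=\pi/4$. Its integral over
$\mathbb{R}$ is $\int_0^\infty(1-g(y/h))\,\mathrm{d}h=\pi|y|$. In the strip,
$|f(z)|\le\min\{2h,\pi y^2/h\}$ with $h=e^{\mathrm{Re}\,z}$, so $M=\Order(|y|)$.
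The same bound shows that the terms with $|j|>\ell^2$ contribute
$\Order(\epsilon(1+y^2))$. Put $y=S$ and take expectations, using $\E S^2\le1$.
\end{proof}

Our task is thus to compute each $F(h)$ within $\Order(\epsilon/h)$.
The next lemma says that a window can be skipped unless the items form few clusters at
its scale. Let $D(u)$ be the number of distinct values of $\lfloor x_i/u\rfloor$.
\begin{lemma}\label{lem:cutoff}
In $\Order(n+B)$ time we can find $h_0\in[\epsilon,1]$ such that $D(h_0/B)\le T^{0.84}$,
and $F(h)=\Order(\epsilon/h)$ for all $h\le h_0$.
\end{lemma}
\begin{proof}
Radix sort the keys $\lfloor B^{101}x_i\rfloor$ in base $B$, and compute $D(B^{-j})$ for
$0\le j\le101$. Let $h_0$ be the largest of $1,B^{-1},\ldots,B^{-100}$ with
$D(h_0)\ge\epsilon^{-2/5}$, and let $h_0=B^{-100}=\epsilon$ if there is none.
Since $D(1)\le2$, we have $h_0<1$ and
$D(h_0/B)\le B^2D(Bh_0)\le\epsilon^{-0.42}=T^{0.84}$.

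If $h_0=\epsilon$, the last claim is trivial. Otherwise let $D=D(h_0)\ge\epsilon^{-2/5}$.
From $\sum_{j<D}(jh_0)^2\le\|\Vec{x}\|_2^2\le1$ we get $h_0=\Order(D^{-3/2})$.
Take one item from each of the second, fourth, sixth, \ldots\ occupied cells.
These $\lfloor D/2\rfloor$ items are at least $h_0$, and any two differ by more than $h_0$.
Fix the bits of all other items. The settings of the remaining bits which put $S$ in a
given half-open interval of length $h_0$ have pairwise Hamming distance at least $3$.
Their Hamming balls of radius $1$ are disjoint, so the interval has probability at most
$2/D$. Hence $F(h_0)=\Order(1/D)$, and
$hF(h)\le h_0F(h_0)=\Order(D^{-5/2})=\Order(\epsilon)$ for $h\le h_0$.
\end{proof}

\subsection{Evaluating the characteristic function}\label{sec:char}
For $I\subseteq[n]$, let
\[
 \phi_I(\tau)\defeq\prod_{i\in I}\frac{1+\ee(\tau x_i)}{2},\qquad
 W_I(\tau)\defeq\sum_{i\in I}\ee(\tau x_i),
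\]
and let $\phi(\tau)\defeq\E\,\ee(\tau S)=\ee(-\tau t)\phi_{[n]}(\tau)$.
Each index set $I$ that we use is {\em prepared} once, in $\Order(n)$ time, as described in
Lemma~\ref{lem:W}. The bounds below do not include this cost.
Section~\ref{sec:char} proves the following.

\begin{lemma}\label{lem:phi}
\begin{itemize}
\item[(i)] For $\theta>0$ and $m\ge1$ with $m\theta\le\ell/h_0$, all values
$\phi_I(k\theta)$, $|k|\le m$, can be computed within $\epsilon^3$ in
$\tOrder(m+T^{0.84})$ time.
\item[(ii)] Let $1\le\Lambda\le U\le\ell/h_0$. After $\tOrder(U/\Lambda+T^{0.84})$ time,
we can compute $\phi(\tau)$ within $\epsilon^3$ for any given $\tau\in[-U,U]$ in
$\tOrder(\Lambda^2)$ time. This uses the index set $\{i\mid x_i\le1/\Lambda\}$.
\end{itemize}
\end{lemma}

The first step is a nonuniform fast Fourier transform (FFT), see~\cite{DR,AD},
applied to clusters of items.
\begin{lemma}\label{lem:W}
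If $m\theta\le\ell^4/h_0$, all values $W_I(k\theta)$, $|k|\le m$, can be computed within
$\epsilon^{33}$ in $\tOrder(m+T^{0.84})$ time.
\end{lemma}
\begin{proof}
Let $u=h_0/B$, and write $x_i=u(j_i+y_i)$ with $j_i\in\Integer$ and $0\le y_i<1$.
For $|\tau|\le\ell^4/h_0$ we have $|\tau u|\le\ell^4/B$. Since $n\le1/\epsilon$,
Taylor's formula gives a constant $d_0$ such that $W_I(\tau)$ is within $\epsilon^{33}/2$ of
\[
 \sum_{d<d_0}\frac{(2\pi\ii\tau u)^d}{d!}\sum_j w_{j,d}\,\ee(\tau uj),
 \qquad\mbox{where } w_{j,d}=\sum_{i\in I:\,j_i=j}y_i^d .
\]
Preparing $I$ means computing the $w_{j,d}$, by one scan of the sorted items.
At most $T^{0.84}$ values of $j$ occur, by Lemma~\ref{lem:cutoff}.

Take a power of two $N\in[8m,16m)$, and write $N\theta uj=n_j+\xi_j$ with $n_j\in\Integer$
and $0\le\xi_j<1$. Then
$\ee(k\theta uj)=\ee(kn_j/N)\sum_{s\ge0}(2\pi\ii k/N)^s\xi_j^s/s!$.
As $|2\pi k/N|<1$, it is enough to keep $\Order(\ell)$ terms. For each $s$ and $d$,
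one FFT of length $N$ gives the sum over $j$ for all $k$.
\end{proof}

The second step recovers the product from power sums, as Jin and Wu~\cite{JW} do for formal
power series. Here a factor may vanish, so we cannot take logarithms numerically.
We use the classical expansion of a regularized determinant instead (see~\cite{Simon}).
\begin{lemma}\label{lem:product}
Let $J=\lceil30\ell\rceil$. Given $W_I(j\tau)$ within $\epsilon^{25}$ for $0\le j\le J$,
we can compute $\phi_I(\tau)$ within $\epsilon^3$ in $\tOrder(1)$ time.
\end{lemma}
\begin{proof}
Let $u_i=(\ee(\tau x_i)-1)/2$ and $p_j=\sum_{i\in I}u_i^j$.
The binomial theorem gives $p_1,\ldots,p_J$ within $\epsilon^{25}$.
Put $s=\sum_{i\in I}|u_i|^2=-\mathrm{Re}\,p_1$. Then
$|\phi_I(\tau)|^2=\prod_{i\in I}(1-|u_i|^2)\le e^{-s}$,
so we may answer $0$ if the computed value of $s$ exceeds $7\ell$.
Otherwise $s\le8\ell$. Consider the entire function
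\[
 H(z)=\prod_{i\in I}(1+zu_i)e^{-zu_i}=\sum_{j\ge0}H_jz^j,
\]
which satisfies $\phi_I(\tau)=e^{p_1}H(1)$ with $|e^{p_1}|\le1$.
Since $|1+w|^2\le\exp(2\,\mathrm{Re}\,w+|w|^2)$, we have $|H(z)|\le e^{s|z|^2/2}$.
Cauchy's estimate on $|z|=2$ gives $|H_j|\le\epsilon^{-16}2^{-j}$, so
$\sum_{j>J}|H_j|\le\epsilon^4$.

As a formal series, $H(z)=\exp(\sum_{j\ge2}(-1)^{j-1}p_jz^j/j)$, and we compute
$H_0,\ldots,H_J$ from this formula. Modulo $z^{J+1}$, the errors in the $p_j$ multiply $H$
by $\exp(\sum_{j\le J}\delta_jz^j)$ with $|\delta_j|\le\epsilon^{25}$.
This changes $\sum_{j\le J}H_j$ by at most
$2\epsilon^{-16}(\exp(J\epsilon^{25})-1)\le\epsilon^4$.
The error in $e^{p_1}$ contributes $\Order(\epsilon^9)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
For (i), apply Lemma~\ref{lem:W} with $Jm$ in place of $m$, and then Lemma~\ref{lem:product}.

For (ii), let $I=\{i\mid x_i\le1/\Lambda\}$. Fewer than $\Lambda^2$ items lie outside $I$,
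and we multiply their factors directly. Let $d=\lceil10\ell\rceil$.
By Lemma~\ref{lem:W}, tabulate $W_I$ at the multiples of $\Lambda/100$ of absolute value
at most $JU+d\Lambda$. To obtain $W_I(j\tau)$, interpolate at $d$ consecutive nodes around
$j\tau$. Since $|W_I^{(d)}|\le n(2\pi/\Lambda)^d$, the interpolation error is at most
$2n(2\pi/100)^d\le\epsilon^{26}$. Errors in the table are amplified by at most
$2^d\le\epsilon^{-7}$. Thus Lemma~\ref{lem:product} applies.
\end{proof}

\subsection{Approximation algorithm and analysis}\label{sec:algo}
Let $\rho\in(0,0.01]$ be the constant of Theorem~\ref{th:core}, and let
$\Lambda\defeq\lceil T^{\rho/30}\rceil$. We call a width $h\in(h_0,1/\epsilon]$
{\em wide} if $Th>\Lambda^{1/2}$, {\em narrow} if $Th<\Lambda^{-1/2}$,
and {\em critical} otherwise. Let
\[
 \nu_i\defeq\min\{1,(Tx_i)^2\},\qquad V\defeq\sum_{i=1}^n\nu_i.
\]
Intuitively, $V$ is the number of items visible at a critical width.

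\begin{algorithm}\label{alg:main}\ \\
Input: $\Vec{a}\in\Integer_{\ge0}^n\setminus\{\Vec{0}\}$ and $\epsilon$;\\
1. Compute $R$, $\Vec{x}$, $t$, $h_0$ and $V$;\\
2. For each $h\in{\cal H}$, set $\widehat F(h):=0$ if $h\le h_0$; otherwise compute
an estimate $\widehat F(h)$ of $F(h)$\\
\hspace*{5mm} by the applicable one of Lemmas~\ref{lem:wide}--\ref{lem:few};\\
3. Output $\dfrac{2^n}{n!}\Bigl(\dfrac12+\dfrac{R}{\pi\ell}
\sum_{h\in{\cal H}}h\,(1-\widehat F(h))\Bigr)$.
\end{algorithm}

Fix $h\in(h_0,1/\epsilon]$. We say that $h$ is {\em solved} if we compute $F(h)$ within
$\Order(\epsilon/h)$ in $\tOrder(T\Lambda^{-1/4})$ time.
Note that $\epsilon/h\ge\epsilon^2$ and $T^{0.84}\le T\Lambda^{-1/4}$.
Let $m_j=\E\,g(S/h-j)\ge0$, so that $m_0=F(h)$ and $\sum_jm_j\le2$. By~\eqref{eq:poisson},
\begin{equation}\label{eq:Fq}
 F_q\defeq\sum_{j\in q\Integer}m_j
 =\frac1q\sum_{|k|\le q\ell}g\Bigl(\frac kq\Bigr)\,\phi\Bigl(\frac{k}{qh}\Bigr)
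 +\mbox{(negligible)}.
\end{equation}
So Lemma~\ref{lem:phi}(i) gives $F_q$ within $\Order(\epsilon^3)$ in
$\tOrder(q+T^{0.84})$ time. Let $q_h=\lceil\ell(1+1/h)\rceil$.
If $|S|\le\ell$ and $|j|\ge q_h$, then $|S/h-j|\ge\ell$. Therefore
\begin{equation}\label{eq:tail}
 \sum_{|j|\ge q_h}m_j\ \mbox{ is negligible, and so is }\ F_{q_h}-F(h).
\end{equation}

\begin{lemma}\label{lem:wide}
Every wide $h$ is solved.
\end{lemma}
\begin{proof}
Compute $F_{q_h}$, where $q_h=\tOrder(T\Lambda^{-1/2})$.
\end{proof}

For a narrow window we need a period much shorter than $q_h$. We build it from small primes,
one at a time, as in the deterministic hashing of Chan and Lewenstein~\cite{CL};
see also~\cite{FJX}.
\begin{lemma}\label{lem:narrow}
Every narrow $h$ is solved.
\end{lemma}
\begin{proof}
Let $z=\Lambda^{1/12}$, and let ${\cal P}$ be the set of primes in $[z,2z]$, so that
$|{\cal P}|=\Omega(z/\ell)$. Let $d$ be the least integer with $z^{d-1}\ge h/\epsilon$.
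Then $d=\Order(1)$ and $z^d\le z^2h/\epsilon$.
Start from $q=1$ and repeat the following $d$ times: compute $F_{qs}$ for every
$s\in{\cal P}$, and replace $q$ by the $qs$ with the least computed value.
Return the final $F_q$.

Let $A(q)=F_q-F(h)=\sum_{j\in q\Integer\setminus\{0\}}m_j\ge0$.
An integer $j$ with $0<|j|<q_h\le\epsilon^{-2}$ has $\Order(1)$ divisors in ${\cal P}$.
With~\eqref{eq:tail}, the average of $A(qs)$ over $s\in{\cal P}$ is therefore
$\Order(A(q)\ell/z+\epsilon^3)$. Minimizing $F_{qs}$ is the same as minimizing $A(qs)$,
so the chosen $s$ satisfies this bound too. At the end,
$A(q)=\Order((\ell/z)^d+\epsilon^3)=\Order(\epsilon/h)$.
All periods are at most $(2z)^d$, so the time is
$\tOrder(z^3h/\epsilon+zT^{0.84})$. Since $h/\epsilon\le T\Lambda^{-1/2}$, this is
$\tOrder(T\Lambda^{-1/4})$.
\end{proof}

These two methods, switched at $h=1/T$ and run with $z=\epsilon^{-\gamma/4}$, already give
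time $\Order(n+\epsilon^{-1/2-\gamma})$ for every fixed $\gamma>0$.
The next two lemmas take us below the square root.

\begin{lemma}\label{lem:many}
If $V>\Lambda^{13}$, every critical $h$ is solved.
\end{lemma}
\begin{proof}
We evaluate~\eqref{eq:Fq} for $q=q_h$, skipping most terms. The frequencies $k/(q_hh)$ lie in
$[-U,U]$, where $U=\ell/h$, and have spacing $\Theta(1/\ell)$.
Note that $\Lambda^3\le U\le\ell T\Lambda^{1/2}$.

Fewer than $\Lambda^6$ items exceed $\Lambda^{-3}$. Divide the others greedily into at most
$\Lambda^6+1$ groups, each with $\sum x_i^2\le2\Lambda^{-6}$.
Some group $I$ has $V_I\defeq\sum_{i\in I}\nu_i\ge\Lambda^6$; its choice does not depend on $h$.
Let
\[
 s(\tau)=\sum_{i\in I}\sin^2(\pi\tau x_i)=\frac{|I|-\mathrm{Re}\,W_I(\tau)}{2}.
\]
Then $|\phi(\tau)|\le e^{-s(\tau)/2}$, and $\sqrt{s(\tau)}$ varies by at most $\pi\sqrt2$
on an interval of length $\Lambda^3$.
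Cover $[-U,U]$ by intervals $[j\Lambda^3,(j+1)\Lambda^3)$, and compute all $s(j\Lambda^3)$ by
Lemma~\ref{lem:W}. Keep an interval if the computed value is at most $8\ell$.
On a discarded interval $s\ge6\ell$, hence $|\phi|\le\epsilon^3$, and we omit these terms.
On a kept interval $s\le9\ell$.

We bound the total length of the kept intervals by an averaging argument of
Kolmogorov--Rogozin type. Let $\zeta_i=(18\ell\nu_i/V_I)^{1/2}$. If $s(\tau)\le9\ell$, the
items $i\in I$ with $|\sin(\pi\tau x_i)|\le\zeta_i$ carry at least half of the weight $V_I$.
For one item with $x_i>0$, the set of $\tau\in[-2U,2U]$ satisfying this inequality has
measure at most
\[
 (4Ux_i+1)\,\zeta_i/x_i\le(4U+T)\sqrt{18\ell/V_I},
\]
because $\sqrt{\nu_i}=\min\{1,Tx_i\}$. Averaging with weights $\nu_i/V_I$, the kept intervals
have at most twice this length, which is $\tOrder(T\Lambda^{-5/2})$.
They contain $\tOrder(T\Lambda^{-5/2})$ frequencies, and Lemma~\ref{lem:phi}(ii) evaluates
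$\phi$ at all of them in $\tOrder(T\Lambda^{-1/2})$ time.
\end{proof}

\begin{lemma}\label{lem:few}
If $V\le\Lambda^{13}$, every critical $h$ is solved.
\end{lemma}
\begin{proof}
Write $Tx_i=b_i+r_i$ with $b_i=\lfloor Tx_i\rfloor$, and let $I=\{i\mid b_i=0\}$.
At most $V$ items lie outside $I$, and $\|\Vec{r}\|_2^2\le V$. Put
\[
 t'=Tt-\tfrac12\|\Vec{r}\|_1,\qquad \Delta=\ell\Lambda^7,\qquad
 q=\lceil4\Delta/(Th)\rceil,
\]
and let $p$ be the least integer with $p\ge2\ell T$ and $p\equiv1\pmod 6$.
Except with negligible probability, $|S|\le\ell$ and $|TS-(\ip{b}{Y}-t')|\le\Delta$.
On this event the following hold, since $\Delta/(Th)\ge\ell$.
\begin{itemize}
\item If $|\ip{b}{Y}-t'|>2\Delta$, then $|S/h|\ge\ell$, and $g(S/h)$ is negligible.
\item If $|\ip{b}{Y}-t'|\le2\Delta$, then $|S/h|\le q-\ell$, and $g(S/h)$ differs negligibly
from $\sum_{j\in q\Integer}g(S/h-j)$.
\item An integer $v$ with $|v-t'|\le2\Delta$ has $|\ip{b}{Y}-v|\le\ell T+3\Delta<p$, so
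$\ip{b}{Y}=v$ if and only if $\ip{b}{Y}\equiv v\pmod p$.
\end{itemize}
Let $\tau_k=k/(qh)$. By~\eqref{eq:poisson}, $F(h)$ differs negligibly from
\[
 \sum_{|v-t'|\le2\Delta}\frac1q\sum_{|k|\le q\ell}
 g\Bigl(\frac kq\Bigr)\ee(-\tau_kt)\,\phi_I(\tau_k)\,
 \E\Bigl[\mathbf{1}\{\ip{b}{Y}\equiv v\ (\mathrm{mod}\ p)\}
 \prod_{i\notin I}\ee(\tau_kx_i)^{Y_i}\Bigr].
\]
Lemma~\ref{lem:phi}(i) gives the values $\phi_I(\tau_k)$.
Theorem~\ref{th:core} gives each expectation within $p^{-1.01}$ in
$\Order(\Lambda^{13}p^{1-\rho})$ time. There are $\tOrder(\Lambda^{14.5})$ pairs $(v,k)$, so
the time is $\tOrder(\Lambda^{27.5}T^{1-\rho})=\tOrder(T\Lambda^{-5/2})$.
The error is $\Order(\Delta p^{-1.01})=\Order(\Lambda^7T^{-1.01})$.
This is $\Order(\epsilon/h)$, because $\epsilon/h\ge T^{-1}\Lambda^{-1/2}$ and
$\Lambda^{7.5}\le T^{0.01}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{lem:cutoff} and \ref{lem:wide}--\ref{lem:few}, each $\widehat F(h)$ is within
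$\Order(\epsilon/h)$ of $F(h)$. Since $|{\cal H}|=\Order(\ell^2)$, Lemma~\ref{lem:windows}
and~\eqref{eq:vol} show that Algorithm~\ref{alg:main} has relative error
$\Order(\epsilon\ell)$. The algorithm prepares $\Order(1)$ index sets, none depending on $h$,
and computes $2^n/n!$ by $\Order(n)$ floating point operations. Its running time is
\[
 \Order(n)+\tOrder(T\Lambda^{-1/4})=\Order(n)+\tOrder(\epsilon^{-1/2+\rho/240}).
\]
Running it with $\epsilon/\ell^2$ in place of $\epsilon$ gives the theorem with $c=\rho/300$.
\end{proof}

\section{The Probability of a Modular Subset Sum}\label{sec:core}
This section is independent of Section~\ref{sec:fptas}, and proves the following.
\begin{theorem}\label{th:core}
There are an absolute constant $\rho\in(0,0.01]$ and a deterministic algorithm with the
following property. Given an integer $p$ coprime to $6$, residues
$b_1,\ldots,b_n,v\in\Integer_p$ with $1\le n\le p$, and complex numbers
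$\omega_1,\ldots,\omega_n$ of modulus $1$, it computes
\[
 \mu(v)\defeq\E\Bigl[\mathbf{1}\{\ip{b}{Y}=v\mbox{ in }\Integer_p\}
 \prod_{i=1}^n\omega_i^{Y_i}\Bigr]
\]
within $p^{-1.01}$ in $\Order(np^{1-\rho})$ time.
\end{theorem}
We assume that $p$ is larger than a suitable constant.
Let $\chi_i(k)=\ee(kb_i/p)$. Fourier inversion gives
\begin{equation}\label{eq:fourier}
 \mu(v)=\frac1p\sum_{k\in\Integer_p}\ee(-kv/p)\prod_{i=1}^n\frac{1+\omega_i\chi_i(k)}{2}.
\end{equation}
For $I\subseteq[n]$, let $f_I$ be the probability mass function of
$\sum_{i\in I}b_iY_i$ on $\Integer_p$, and let
\[
 d_I(k,k')\defeq\Bigl(\sum_{i\in I}|\chi_i(k)-\chi_i(k')|^2\Bigr)^{1/2}.
\]
This is a translation invariant pseudometric on $\Integer_p$.
The {\em density} of $L\subseteq\Integer_p$ is $|L|/p$. We write $\E_L$ and $\Var_L$ for the
mean and the variance over a uniform element of $L$.

\subsection{Preliminary: dense sets of small diameter}
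The first lemma shrinks a set of frequencies at a controlled loss of density.
Its proof is the sampling argument of Croot and Sisask~\cite{CS}.
\begin{lemma}\label{lem:shrink}
Let $L\subseteq\Integer_p$ have density at least $\delta>0$. Suppose that
$|\E_L\chi_i|\ge\eta>0$ for all $i\in I$, and $\sum_{i\in I}\Var_L\chi_i\le V$.
Then for every integer $M\ge1$ there is $X\subseteq\Integer_p$ of density at least
$\delta^M/2$ such that $d_I(k,k')^2\le8V/(M\eta^2)$ for all $k,k'\in X$.
\end{lemma}
\begin{proof}
For $\Vec{y}\in\Integer_p^M$, define $A(\Vec{y})\in\mathbb{C}^I$ by
$A_i(\Vec{y})=\sum_{j=1}^M\chi_i(y_j)/(M\,\E_L\chi_i)$.
For $\Vec{y}$ uniform in $L^M$, we have $\E\|A(\Vec{y})-\Vec{1}\|_2^2\le V/(M\eta^2)$.
By Markov's inequality, the set
$G=\{\Vec{y}\mid\|A(\Vec{y})-\Vec{1}\|_2^2\le2V/(M\eta^2)\}$ has density at least
$\delta^M/2$ in $\Integer_p^M$. By averaging, there is $\Vec{y}$ for which
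$X=\{k\mid\Vec{y}-k\Vec{1}\in G\}$ has density at least $\delta^M/2$.
Now $A_i(\Vec{y}-k\Vec{1})=A_i(\Vec{y})\overline{\chi_i(k)}$. So for every $k\in X$,
the vector $(\chi_i(k))_{i\in I}$ is at squared distance at most $2V/(M\eta^2)$ from the
same point $A(\Vec{y})$.
\end{proof}

The second lemma says that such a set forces the subset sum to have small R\'enyi entropy.
The idea of adding vectors of one fixed sum to the fibers of the sum map is due to Nederlof,
Pawlewicz, Swennenhuis and W\c{e}grzycki~\cite{NPSW}, and was sharpened by Jain, Sah and
Sawhney~\cite{JSS}. Comparisons between R\'enyi entropies of weighted Bernoulli sums are
studied by Li~\cite{Li}. We include a proof of the form we need.
\begin{lemma}\label{lem:renyi}
For every $\alpha\in(0,1)$ there is $C_\alpha$, depending only on $\alpha$, such that the
following holds. If $X\subseteq\Integer_p$ has density at least $e^{-u}$ and
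$d_I(k,k')^2\le u$ for all $k,k'\in X$, then $\sum_vf_I(v)^\alpha\le\exp(C_\alpha u)$.
\end{lemma}
\begin{proof}
Let $Q$ be the law on $\Integer$ of a sum of $s$ independent steps, each equal to $-1,0,1$ with
probability $\frac18,\frac34,\frac18$. It is log-concave, hence unimodal. Choose
$s=s(\alpha)$ so that $4\max Q\le\alpha$. Let $U$ be uniform on $\{0,1\}$, let $P=U*Q$, and
let $\kappa$ be the least positive value of $P$. We write $\KL$ for relative entropy.

{\em Step 1.} For any law $U'$ on $\{0,1\}$ and any law $Q'$ on the support of $Q$, we claim
\begin{equation}\label{eq:onedim}
 \KL(U'*Q'\,\|\,P)\le\alpha\,\KL(U'\,\|\,U)+\frac4\kappa\,\KL(Q'\,\|\,Q).
\end{equation}
Write $U'=(\frac12+\beta,\frac12-\beta)$ and $U'*Q'-P=(U'-U)*Q+U'*(Q'-Q)$.
The first summand has the value $\beta(Q(z)-Q(z-1))$ at $z$. We have
$|Q(z)-Q(z-1)|\le2P(z)$ and $\sum_z|Q(z)-Q(z-1)|=2\max Q$. Bounding relative entropy by the
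chi-square divergence,
\[
 \KL(U'*Q'\,\|\,P)\le\sum_z\frac{(U'*Q'-P)(z)^2}{P(z)}
 \le8\beta^2\max Q+\frac2\kappa\|Q'-Q\|_1^2.
\]
Pinsker's inequality gives $2\beta^2\le\KL(U'\|U)$ and $\|Q'-Q\|_1^2\le2\,\KL(Q'\|Q)$,
which proves~\eqref{eq:onedim}.

{\em Step 2.} Let $E_v=\{\Vec{z}\in\Integer^I\mid\sum_{i\in I}b_iz_i=v\mbox{ in }\Integer_p\}$.
Translate $X$ so that $0\in X$. Since $1-y\ge e^{-2y}$ on $[0,1/2]$,
\[
 Q^I(E_0)=\frac1p\sum_{k\in\Integer_p}\prod_{i\in I}
 \Bigl(1-\frac{|1-\chi_i(k)|^2}{8}\Bigr)^s
 \ge\frac1p\sum_{k\in X}e^{-s\,d_I(k,0)^2/4}\ge e^{-(1+s/4)u}.
\]
Let $\Vec{W}$ have the law $Q^I$ conditioned on $E_0$. Then
$\KL(\Vec{W}\,\|\,Q^I)\le(1+s/4)u$.

{\em Step 3.} Fix $v$ with $f_I(v)>0$. Let $\Vec{Y}'$ be uniform on $\{0,1\}^I\cap E_v$ and
independent of $\Vec{W}$, and let $\Vec{Z}=\Vec{Y}'+\Vec{W}$.
Let $U'_i$ be the conditional law of $Y'_i$ given $\Vec{Y}'_{<i}$, and $Q'_i$ that of $W_i$
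given $\Vec{W}_{<i}$. Given both prefixes, $Z_i$ has law $U'_i*Q'_i$, and $\Vec{Z}_{<i}$ is
determined. By the chain rule, convexity and~\eqref{eq:onedim},
\[
 \KL(\Vec{Z}\,\|\,P^I)\le\sum_{i\in I}\E\,\KL(U'_i*Q'_i\,\|\,P)
 \le\alpha\,\KL(\Vec{Y}'\,\|\,U^I)+\frac4\kappa\KL(\Vec{W}\,\|\,Q^I)
 \le\alpha\ln\frac1{f_I(v)}+C_\alpha u,
\]
where $C_\alpha=(4+s)/\kappa$. On the other hand $\Vec{Z}\in E_v$ always, so the left side is
at least $\ln(1/P^I(E_v))$. Thus $f_I(v)^\alpha\le e^{C_\alpha u}P^I(E_v)$.
The sets $E_v$ are disjoint, and summing over $v$ finishes the proof.
\end{proof}

\subsection{Idea for approximation: full blocks}
Let $K=4\cdot10^{10}$ and $w=(\ln p)/K$. We call $I\subseteq[n]$ a {\em full block} if
\begin{itemize}
\item[(a)] $f_I(v)\ge p^{-6}$ for more than $e^w$ residues $v$, and
\item[(b)] $f_I(v)\ge e^{-w}/4$ for some residue $v$.
\end{itemize}
The algorithm cuts the items into full blocks. If there are few, it uses meet-in-the-middle.
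If there are many, it uses~\eqref{eq:fourier}: we show that (a) makes the factor of a block
small at most frequencies, and that (b) allows us to list the exceptions.

For $|z|=1$ and $y=|1-z|/2$, define
\[
 \psi(z)\defeq\frac{y^2}{2}+\frac{y^4}{4}+\frac{y^6}{6},\qquad
 \Psi_I(k)\defeq\sum_{i\in I}\psi(\omega_i\chi_i(k)).
\]
Since $\psi$ is an initial part of the series of $-\frac12\ln(1-y^2)$,
\begin{equation}\label{eq:psi}
 |1+z|/2=\sqrt{1-y^2}\le e^{-\psi(z)},\qquad\mbox{and}\qquad\psi(z)\ge|1-z|^2/8.
\end{equation}
The goal of this subsection is the following.
\begin{lemma}\label{lem:list}
There is an absolute constant $\rho'>0$ such that, for a full block $I$, we can construct in
$\Order(np^{1-\rho'})$ time a list of $\Order(p^{1-\rho'})$ residues which contains every $k$
with $\Psi_I(k)\le0.54w$.
\end{lemma}

We first count these residues. For a flat distribution on $e^w$ points, Parseval's identity
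only says that a typical Fourier coefficient is at most about $e^{-0.5w}$.
The point of the next lemma is that its constant exceeds $0.5$.
\begin{lemma}\label{lem:sparse}
There is an absolute constant $\gamma>0$ such that, for a full block $I$, the set
$L=\{k\mid\Psi_I(k)\le0.56w\}$ has density less than $e^{-\gamma w}$.
\end{lemma}
\begin{proof}
Let $\eta=10^{-4}$, $\alpha=1/(1200K)$ and $\xi=10^{-3}/C_\alpha$. Put
$M=\lceil328/(\xi\eta^2)\rceil$ and $\gamma=\xi/(2M)$.
Suppose for a contradiction that $L$ has density at least $e^{-\gamma w}$.
Write $z_i=\omega_i\chi_i$. Partition $I$ into $I_0,I_1,I_2,I_3$ as follows:
put $i$ in $I_j$ if $j$ is the least of $1,2,3$ with $|\E_Lz_i^j|\ge\eta$,
and in $I_0$ if there is no such $j$.

Since $y^2=(2-z-\bar z)/4$, the function $\psi$ is a Laurent polynomial of degree $3$ in $z$.
Its constant term is $\frac14+\frac3{32}+\frac5{96}=\frac{19}{48}$, and the absolute values of
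its coefficients sum to less than $1$. Thus $\E_L\psi(z_i)\ge\frac{19}{48}-\eta>0.395$ for
$i\in I_0$. As $\psi\ge0$, it follows that $|I_0|\le0.56w/0.395$, and
\[
 \sum_vf_{I_0}(v)^\alpha\le2^{|I_0|}\le e^{0.983w}.
\]

Now let $j\in\{1,2,3\}$, and consider the residues $jb_i$ $(i\in I_j)$, whose characters are
$\chi_i^j$. We have $|\E_L\chi_i^j|\ge\eta$, and by~\eqref{eq:psi},
\[
 \sum_{i\in I_j}\Var_L\chi_i^j\le\sum_{i\in I_j}\E_L|1-z_i^j|^2
 \le9\sum_{i\in I_j}\E_L|1-z_i|^2\le72\,\E_L\Psi_I\le41w.
\]
For these residues, Lemma~\ref{lem:shrink} gives a set of density at least
$e^{-\xi w/2}/2\ge e^{-\xi w}$ and squared diameter at most $328w/(M\eta^2)\le\xi w$.
Apply Lemma~\ref{lem:renyi} to them with $u=\xi w$. Multiplication by $j$ permutes
$\Integer_p$, since $p$ is coprime to $6$. We conclude that
$\sum_vf_{I_j}(v)^\alpha\le e^{0.001w}$.

Finally, $f_I=f_{I_0}*f_{I_1}*f_{I_2}*f_{I_3}$, and $\sum_vf(v)^\alpha$ is submultiplicative
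under convolution because $\alpha<1$. Hence $\sum_vf_I(v)^\alpha\le e^{0.986w}$.
But (a) gives $\sum_vf_I(v)^\alpha\ge e^wp^{-6\alpha}=e^{0.995w}$, a contradiction.
\end{proof}

Next, we show that a full block distinguishes only few frequencies.
\begin{lemma}\label{lem:packing}
For a full block $I$, any set of residues with pairwise $d_I$-distances greater than
$10^{-3}\sqrt w$ has at most $p^{0.1}$ elements.
\end{lemma}
\begin{proof}
By (b) and Fourier inversion, $\prod_{i\in I}(|1+\chi_i(k)|/2)$ has mean at least $e^{-w}/4$
over $k\in\Integer_p$. It is at most $1$, so it is at least $e^{-w}/8$ on a set $L$ of density
at least $e^{-w}/8$. By~\eqref{eq:psi}, $\sum_{i\in I}|1-\chi_i|^2\le8(w+\ln8)\le9w$ on $L$.

Let $I'=\{i\in I\mid|\E_L\chi_i|<1/2\}$. Each $i\in I'$ has $\E_L|1-\chi_i|^2>1$, so
$|I'|\le9w$. Apply Lemma~\ref{lem:shrink} to $I\setminus I'$ with $\eta=1/2$, $V=9w$ and
$M=10^9$. Then divide the unit circle into $10^5$ equal arcs, and pass to a largest subset $X$
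of the resulting set on which each $\chi_i$ $(i\in I')$ stays in one arc. For $k,k'\in X$,
\[
 d_I(k,k')^2\le288w/M+9w\,(2\pi\cdot10^{-5})^2<10^{-6}w.
\]
The density of $X$ is at least $\frac12(e^{-w}/8)^M10^{-45w}\ge e^{-4Mw}=p^{-0.1}$.
The translates of $X$ by the given residues are pairwise disjoint, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Let $s=\lceil\sqrt p\,\rceil$, $X_1=\{0,1,\ldots,s-1\}$ and $X_2=\{0,s,\ldots,(s-1)s\}$.
Every residue has one or two representations as $k_1+k_2$ with $k_1\in X_1$ and $k_2\in X_2$.
Cluster each of $X_1$ and $X_2$ greedily: a point joins an existing center at $d_I$-distance at
most $10^{-3}\sqrt w$ if there is one, and otherwise becomes a center.
By Lemma~\ref{lem:packing} each set has at most $p^{0.1}$ centers, so this takes
$\tOrder(np^{0.6})$ time. For each pair of centers $c_1\in X_1$ and $c_2\in X_2$ with
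$\Psi_I(c_1+c_2)\le0.55w$, list all sums $k_1+k_2$ from the two clusters.

The derivative of $\sqrt\psi$ with respect to $y\in(0,1]$ is
$(y+y^3+y^5)/(2\sqrt\psi)\le3/\sqrt2$. So $\sqrt\psi$ is $2$-Lipschitz in $z$, and
$\sqrt{\Psi_I}$ is $2$-Lipschitz for $d_I$. Consequently
\[
 \bigl|\sqrt{\Psi_I(k_1+k_2)}-\sqrt{\Psi_I(c_1+c_2)}\bigr|\le0.004\sqrt w.
\]
Both $\sqrt{0.55}-\sqrt{0.54}$ and $\sqrt{0.56}-\sqrt{0.55}$ exceed $0.006$.
Thus every $k$ with $\Psi_I(k)\le0.54w$ is listed, and every listed $k$ has
$\Psi_I(k)\le0.56w$. By Lemma~\ref{lem:sparse}, the list has length at most
$2p^{1-\gamma/K}$. Take $\rho'=\min\{\gamma/K,0.01\}$.
\end{proof}

\subsection{Algorithm and analysis}
We scan the items by dynamic programming, one block at a time. The {\em table} of the current
block has an entry for each residue attained by the surviving bit strings of the block.
The entry stores the total probability of those strings, and the same total weighted by
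$\prod\omega_i^{Y_i}$.

\begin{algorithm}\label{alg:core}\ \\
Input: $p$, $b_1,\ldots,b_n$, $v$ and $\omega_1,\ldots,\omega_n$;\\
1. For $i:=1,\ldots,n$,\\
2. \hspace*{3mm} Add item $i$ to the current block, and update its table;\\
3. \hspace*{3mm} Delete the entries of probability less than $p^{-5}$;\\
4. \hspace*{3mm} If more than $e^w$ entries remain, close the block and start a new one;\\
5. If fewer than $1.9K$ blocks are closed, then\\
6. \hspace*{3mm} Divide all blocks into two groups of at most $0.95K$ blocks each;\\
7. \hspace*{3mm} Convolve the weighted tables in each group, to obtain $\mu_1$ and $\mu_2$;\\
8. \hspace*{3mm} Output $\sum_u\mu_1(u)\mu_2(v-u)$;\\
9. Otherwise, apply Lemma~\ref{lem:list} to the first $1.9K$ closed blocks, and output the
sum~\eqref{eq:fourier}\\
\hspace*{5mm} restricted to the union of the lists.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{th:core}]
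An item at most doubles the number of entries, so every table has at most $2e^w$ entries, and
lines 1--4 take $\tOrder(ne^w)$ time. The total probability deleted is at most
$n\cdot p\cdot p^{-5}\le p^{-3}$. In particular, the table of a closed block has more than
$e^w$ entries of probability at least $p^{-5}$, and its at most $2e^w$ entries have total
probability at least $1/2$. Hence every closed block is full.

Suppose lines 6--8 are executed. Each convolution has at most
$(2e^w)^{0.95K}=\Order(p^{0.95})$ terms, so sorting gives the output in $\tOrder(p^{0.95})$
time. The output is exactly the contribution to $\mu(v)$ of the strings that survive in every
block. Its error is at most $p^{-3}$.

Suppose line 9 is executed. There are $\Order(p^{1-\rho'})$ listed frequencies, and each term
costs $\tOrder(n)$. An unlisted $k$ has $\Psi_I(k)>0.54w$ for $1.9K$ disjoint blocks $I$.
By~\eqref{eq:psi}, the product in~\eqref{eq:fourier} at such a $k$ has modulus at most
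$\exp(-1.9K\cdot0.54w)=p^{-1.026}$. So the error is at most $p^{-1.026}$.
The theorem follows with $\rho=\rho'/2$.
\end{proof}

\section{Hardness of a Faster Approximation}\label{sec:hard}
This section shows that a running time must contain terms of both kinds appearing in
Theorem~\ref{th:main}. The second part is a quantitative form of the reduction from counting
set partitions due to Khachiyan~\cite{Kh}.
\begin{theorem}\label{th:hard}
\begin{itemize}
\item[(i)] For $\epsilon<1/3$, a deterministic algorithm approximating $\Vol(P_{\Vec{a}})$
for all $\Vec{a}\in\Integer_{\ge0}^n$ reads all $n$ coordinates in the worst case.
\item[(ii)] Assuming ETH, there is $\theta>0$ such that no deterministic algorithm achieves
relative error $\epsilon$ in time $\epsilon^{-\theta}$ times a polynomial in the input length.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:facets}, $\Vol(P_{3\Vec{e}_i})=2\Vol(P_{\Vec{0}})$ for every $i$.
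This gives (i).

For (ii), let $N(\Vec{a})=n!\Vol(P_{\Vec{a}})=\sum_{\Vec{\sigma}}\max\{1,\ip{\sigma}{a}\}$.
For $\Vec{a}\ne\Vec{0}$ this is an integer at most $2^n\|\Vec{a}\|_1$. Hence
$\epsilon=1/(2^{n+3}\|\Vec{a}\|_1)$ determines $N(\Vec{a})$ and $N(2\Vec{a})$ exactly.
For an integer $s$, the value $2\max\{1,s\}-\max\{1,2s\}$ is $1$ if $s\le0$, and $0$
otherwise. By symmetry,
\[
 |\{\Vec{\sigma}\in\{-1,1\}^n\mid\ip{\sigma}{a}=0\}|=4N(\Vec{a})-2N(2\Vec{a})-2^n.
\]
So an algorithm with exponent $\theta$ counts set partitions in time
$(2^n\|\Vec{a}\|_1)^\theta$, up to a polynomial factor. The standard reduction turns a 3-CNF
formula with $m$ clauses into a partition instance with $\Order(m)$ numbers of $\Order(m)$
bits, which is then decided in $2^{\Order(\theta m)}\mathrm{poly}(m)$ time.
By the sparsification lemma~\cite{IPZ}, ETH implies that 3-SAT is not solvable in time
$\Order(2^{\delta m})$ for some $\delta>0$. This bounds $\theta$ from below.
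\end{proof}

\section{Conclusion}
This paper gave a deterministic $\Order(n+\epsilon^{-1/2+c})$-time approximation scheme for the
volume of the knapsack dual polytope. The dependence on $n$ is optimal, and under ETH the best
exponent of $1/\epsilon$ lies strictly between $0$ and $1/2$. Its value remains open.
By the proof of Theorem~\ref{th:hard}, an exponent below $1/3$ would count the partitions of $n$
numbers of $n/2$ bits exactly in $2^{(1/2-\Omega(1))n}$ time, faster than both dynamic
programming and meet-in-the-middle. A more modest question is whether Theorem~\ref{th:core}
holds with a constant $\rho$ of reasonable size.

\end{document}
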